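# The minimax rate of dispersal density estimation at every scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Poisson cloud of about $n$ parents in $\mathbb R^d$ produces children, displaced according to the density $\sigma^{-d}f(\cdot/\sigma)$. Both clouds are observed, but the matching is not. For parents uniform on $[0,1]$ and $s$-Hölder $f$, Hoffmann and Trabs obtained a pointwise rate with four regimes and worst case $n^{-s/(6s+6)}$, which they stated to be minimax. We show that it can be improved by a power of $n$ on a whole range of scales. The minimax rate has three regimes, and its worst case is $n^{-s/(4s+4)}$. We determine it in every dimension, for cubes and for smooth, positively curved convex domains, both for Poisson offspring and for exactly one child per parent. A single estimator attains all these rates without knowing the domain. It is consistent uniformly in $\sigma$ for every bounded parent density, which disproves a conjecture of Hoffmann and Trabs. On the cube, for densities bounded below on their support, an unknown scale costs nothing in rate.

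## 1. Introduction

### 1.1 Two sources of information across scales

Two unmatched point clouds carry information about the displacement law in two ways. Random fluctuations of the parents are echoed by the children, which is useful at small scales. The mean density of the children is also a blurred copy of that of the parents, which is useful at large scales. Hoffmann and Trabs (2023), cited below as HT, call these the *interaction* and *deconvolution* approaches. They discovered that their competition makes an intermediate scale the hardest one.

In their analysis the interaction approach is consistent only for $\sigma=o(n^{-1/2})$. We show that it is consistent whenever $\sigma\to0$. This changes the minimax rate and moves the least favourable scale.

### 1.2 The dispersal model

Let $Q=[-\frac12,\frac12]^d$, let $p$ be a bounded probability density on $\mathbb R^d$, and let $n\ge1$ and $\sigma\in(0,1]$ be real numbers. The parents $\mathcal X=\{X_i\}$ form a Poisson process with intensity $np$. Parent $i$ has $\xi_i$ children, located at $X_i+\sigma D_{il}$ for $l\le\xi_i$. The $D_{il}$ have a density $f$ supported in $Q$. The $\xi_i$ have a common law with mean $\mu>0$ and second moment $\mu_2<\infty$. All these variables are independent. We observe $\mathcal X$ and the unlabelled set $\mathcal Y=\{Y_j\}$ of children.

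Poisson $\xi_i$ give the *Cox model*, and $\xi_i\equiv1$ gives the *one-to-one model*. The main setting of HT is the Cox model with $d=1$ and $p=\mathbf 1_{[0,1]}$. Our $n$ is their $n\lambda$.

Fix $z_0$ and $h_0>0$ such that $U=z_0+[-h_0,h_0]^d$ lies in the interior of $Q$. Let $s>0$ and $L>1$, and let $\lfloor s\rfloor$ be the largest integer strictly below $s$. As in HT, the class $\mathcal G=\mathcal G^s(z_0,L)$ consists of the densities supported in $Q$ and bounded by $L$ whose derivatives of order $\lfloor s\rfloor$ are $(s-\lfloor s\rfloor)$-Hölder on $U$ with constant $L$.

Constants in $\lesssim$ and $\asymp$ never depend on $n$, $\sigma$ or $f$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Lebesgue $L^2$ norm and inner product, and $\mathcal F$ for the Fourier transform. Functions on $Q$ are extended by zero.

### 1.3 Earlier work

*Queues.* For $d=1$, the one-to-one model describes unmatched arrivals and departures in an $M/G/\infty$ queue. Estimation of the service time law from such data goes back to Brown (1970). Goldenshluger (2018) bases it on the correlation of the two streams, and HT build on his approach.

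*Genomics.* Sansonnet (2014) studies Poisson offspring of $n$ uniform parents as a model for motifs along DNA. In our notation, her Lemma 2.1 bounds the variance of an empirical wavelet coefficient of level $j$ by a multiple of $n^{-1}+\sigma+2^{-j}n\sigma^2$. The same term $n\sigma^2$ limits the interaction estimator of HT. It is the term that we remove.

*Methods.* Our weights follow the principle of minimax linear estimation (Donoho, 1994). Comparing such weights with a population Riesz representer is an idea used by Hirshberg and Wager (2021) in regression. Our lower bound for the one-to-one model uses a second moment bound for broken samples, which originates in Bai and Hsing (2005); see also Jiao, Wu and Xu (2025).

### 1.4 Results and organisation of the paper

Set $n_\sigma=n\wedge\sigma^{-d}$ and, for $\beta>0$,

$$
h_\beta(n,\sigma)=\min\Big\{n_\sigma^{-1/(2s+d)},\ (n\sigma^\beta)^{-1/(2s+2d+\beta)}\Big\},\qquad \rho_\beta=h_\beta^{\,s}. \tag{1}
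$$

Theorems 3 and 4 show that the minimax root mean squared error for $f(z_0)$ is of order $\rho_d$ for parents uniform on the cube. It is of order $\rho_1$ for parents uniform on a smooth, positively curved convex body. In the main setting of HT, with $\sigma=n^{-\tau}$, the comparison is as follows.

| Range of $\tau$ | Rate of HT | Minimax rate |
|---|---|---|
| $\tau\ge1$ | $n^{-s/(2s+1)}$ | the same |
| $\frac{2s+1}{2s+2}\le\tau<1$ | $\sigma^{s/(2s+1)}$ | the same |
| $\frac{4s+3}{6s+6}<\tau<\frac{2s+1}{2s+2}$ | $\sigma\sqrt n$ | $\sigma^{s/(2s+1)}$ |
| $\frac{2s+1}{4s+4}<\tau\le\frac{4s+3}{6s+6}$ | $(n\sigma)^{-s/(2s+3)}$ | $\sigma^{s/(2s+1)}$ |
| $0\le\tau\le\frac{2s+1}{4s+4}$ | $(n\sigma)^{-s/(2s+3)}$ | the same |

In the third and fourth rows we improve on the main theorem of HT, their Theorem 6, by a power of $n$. Their lower bound, Theorem 7, is therefore false in these rows. Section 4.1 locates the error.

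Section 2 constructs the estimator and states the upper and lower bounds. Section 3 treats an unknown scale, and Section 4 contains a discussion. The proofs are in Section 5.

## 2. Main results

### 2.1 Construction of the estimator

*Weights adapted to the parents.* We work in units of $\sigma$, writing $x_i=X_i/\sigma$ and $y_j=Y_j/\sigma$. Then $M=\sum_i\delta_{x_i}$ is a Poisson process with intensity

$$
m(x)=n\sigma^dp(\sigma x),\qquad \int m=n,\qquad \nu:=\|m\|_\infty\asymp n\sigma^d.
$$

Let $S=M*\mathbf 1_Q$, so that $S(y)$ counts the possible parents of a child at $y$. Define $A:L^2(Q)\to L^2(S\,dy)$ and its adjoint by

$$
Ag=\frac{M*g}{S},\qquad A^*w(z)=\sum_iw(x_i+z)\quad(z\in Q),
$$

with $0/0=0$. The inequality $(M*g)^2\le S\cdot(M*g^2)$ gives $0\le A^*A\le|\mathcal X|$.

Given $M$, the statistic $\mu^{-1}\sum_jw(y_j)$ has mean $\langle A^*w,f\rangle$. To estimate $\langle k,f\rangle$ for $k\in L^2(Q)$, we therefore solve

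$$
J(k)=\min_w\Big\{\|A^*w-k\|^2+\int w^2S\Big\}. \tag{2}
$$

The minimiser is $w_k=A(I+A^*A)^{-1}k$. A Neumann series for the inverse provides a version that is jointly measurable in $(M,y)$. We put

$$
\hat\theta(k)=\frac1\mu\sum_jw_k(y_j).
$$

This estimator is linear in $k$. Neither $\hat\theta(k)$ nor $J(k)$ requires knowledge of $p$. Its accuracy is governed by the deterministic quantities

$$
q(g)=n\|g\|^2+\|m*g\|^2,\qquad V(k)=(1+\nu)\sup_{0\ne g\in L^2(Q)}\frac{\langle k,g\rangle^2}{q(g)}.
$$

The two terms of $q$ correspond to interaction and to deconvolution.

**Proposition 1.** *Let $f\le L$ be a density supported in $Q$. For every $k\in L^2(Q)$,*

$$
\mathbb E\big[(\hat\theta(k)-\langle k,f\rangle)^2\,\big|\,M\big]\le\frac{L\mu_2}{\mu^2}J(k)
\qquad\text{and}\qquad \mathbb E[J(k)]\le9V(k).
$$

Keeping only the first term of $q$ already gives

$$
V(k)\le\frac{1+\nu}{n}\|k\|^2\lesssim\frac{\|k\|^2}{n_\sigma}. \tag{3}
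$$

*One estimator for all scales.* Let $K$ be a smooth function supported in $[-1,1]^d$, with integral one and vanishing moments of orders $1,\dots,\lfloor s\rfloor$. Put $k_h=h^{-d}K((\cdot-z_0)/h)$ and $\mathcal H=\{2^{-j}h_0:0\le j\le\log_2n\}$.

**Definition 2.** Let $\hat h$ be the largest minimiser of $h^{2s}+J(k_h)$ over $\mathcal H$. The estimator of $f(z_0)$ is $\hat f(z_0)=\hat\theta(k_{\hat h})$.

### 2.2 Rates of convergence

We single out three kinds of parent density, each with an exponent $\beta$.

- **(C)** $p$ is uniform on $\mathcal O=[0,1]^d$. Here $\beta=d$.
- **(S)** $d\ge2$, and $p$ is uniform on a convex body $\mathcal O$ whose boundary is $C^\infty$ with everywhere positive Gaussian curvature. Here $\beta=1$.
- **(F)** $|\mathcal Fp(u)|\gtrsim(1+|u|)^{-(d+\beta)/2}$ for some $\beta>0$.

**Theorem 3.** *For any offspring law as in Section 1.2, let*

$$
\mathcal R(n,\sigma)=\sup_{f\in\mathcal G}\mathbb E\big[(\hat f(z_0)-f(z_0))^2\big]^{1/2}.
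$$

*(i) For every bounded $p$, we have $\mathcal R(n,\sigma)\lesssim n_\sigma^{-s/(2s+d)}$. Moreover, $\sup_{0<\sigma\le1}\mathcal R(n,\sigma)\to0$ as $n\to\infty$.*

*(ii) In cases (C), (S) and (F), we have $\mathcal R(n,\sigma)\lesssim\rho_\beta(n,\sigma)$ for all $n\ge1$ and $\sigma\in(0,1]$.*

We add two comments.

**1)** Put $\alpha=d/(2(s+d)(d+\beta))$. The first term in the minimum (1) is non-decreasing in $\sigma$, and the second is decreasing. They meet at $\sigma_*=n^{-\alpha(2s+d)/d}$. Hence

$$
n^{-1/(2s+d)}\le h_\beta(n,\sigma)\le h_\beta(n,\sigma_*)=n^{-\alpha}. \tag{4}
$$

On the cube the worst rate is $n^{-s/(4s+4d)}$. For $d=1$ and $s=2$ it is $n^{-1/6}$, against $n^{-1/9}$ in HT.

**2)** At large scales the geometry changes the exponent. For $\sigma=1$ the rate is $n^{-s/(2s+3d)}$ on a cube and $n^{-s/(2s+2d+1)}$ on a ball.

### 2.3 Minimax optimality

**Theorem 4.** *Consider case (C) or (S), in the Cox model or in the one-to-one model. There is $c>0$ such that, for all $n\ge1$, all $\sigma\in(0,1]$ and every estimator $\hat\vartheta$ based on $(\mathcal X,\mathcal Y)$,*

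$$
\sup_{f\in\mathcal G}\mathbb P_f\big(|\hat\vartheta-f(z_0)|\ge c\rho_\beta(n,\sigma)\big)\ge\tfrac14.
$$

*For each $\gamma<1$, this remains true under the restriction $f\ge\gamma$ on $Q$. In particular,*

$$
\inf_{\hat\vartheta}\sup_{f\in\mathcal G}\mathbb E\big[(\hat\vartheta-f(z_0))^2\big]^{1/2}\asymp\rho_\beta(n,\sigma).
$$

HT give no lower bound for the one-to-one model, where the likelihood is a permanent. We handle it by cutting the experiment into independent broken samples. The cut is made with a smooth partition of unity, because a sharp cut would create artificial edges that carry information about $f$.

## 3. The case of an unknown scale

In this section we are in case (C), with any offspring law as in Section 1.2. As in HT, the scale is identified by assuming that $f\ge\gamma$ on $Q$ for some $\gamma>0$. The estimators do not use $\gamma$. All $O_{\mathbb P}$ statements hold as $n\to\infty$, uniformly over such $f\in\mathcal G$ and over $\sigma\in(0,1]$.

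### 3.1 Estimation of $\sigma$

Our first estimator is a variant of the boundary estimator of HT:

$$
\hat\sigma_1=2\max_j\min_i|Y_j-X_i|_\infty,
$$

with $\hat\sigma_1=1$ if there are no children. Let $\bar\sigma$ be the smallest element of $\{1,\frac12,\frac14,\dots\}$ that is at least $1\wedge2\hat\sigma_1$. Write $\bar\theta$ for $\hat\theta$ computed with $\bar\sigma$ in place of $\sigma$, and put $\bar n=n\wedge\bar\sigma^{-d}$ and $\Lambda=\log(e\bar n)$.

The second estimator treats the edge of the support as a change point:

$$
\hat\sigma_2=\bar\sigma\cdot\operatorname*{arg\,max}_{u\in\mathcal T}\big\{\bar\theta(\mathbf 1_{uQ})-u^d/\Lambda\big\},\qquad
\mathcal T=\{j/\lceil\bar n\rceil:1\le j\le\lceil\bar n\rceil\}.
$$

Let $\hat\sigma=\hat\sigma_1$ if $(n\bar\sigma)^{-1/2}\le\Lambda^4/\bar n$, and $\hat\sigma=\hat\sigma_2$ otherwise.

**Theorem 5.** *We have $\hat\sigma/\sigma-1=O_{\mathbb P}(\varepsilon_n)$, where*

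$$
\varepsilon_n=\min\big\{(n\sigma)^{-1/2},\ n_\sigma^{-1}\log^4(en_\sigma)\big\}.
$$

For $d=1$, the worst case over $\sigma$ is $n^{-1/3}$ up to logarithms. In Theorem 11 of HT it is $n^{-1/6}$ up to logarithms.

### 3.2 Estimation of $f$ by plug-in

Let $\hat t$ be $\hat\sigma/\bar\sigma$, rounded up to a multiple of $1/n$. With $\bar h=h_d(n,\bar\sigma)$, define

$$
k^u=\mathbf 1_Q\,\bar h^{-d}K\big((\cdot-uz_0)/\bar h\big),\qquad \tilde f(z_0)=\hat t^{\,d}\,\bar\theta(k^{\hat t}).
$$

**Theorem 6.** *For every $s>0$, we have $\tilde f(z_0)-f(z_0)=O_{\mathbb P}(\rho_d(n,\sigma))$.*

This is optimal by Theorem 4. The corresponding result of HT, their Theorem 12, requires $d=1$ and $s>3/2$, and gives their slower rate multiplied by $(\log n)^2$.

## 4. Discussion

### 4.1 The regime $\sigma\sqrt n$

The proof of Theorem 7 of HT derives two bounds on a $\chi^2$-distance. The first already contains the two terms that lead to (1) for $d=1$. The regime $\sigma\sqrt n$ comes from the second. In their notation, it uses

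$$
\mathbb E_n[I_1(y)^2]=\Big(1-\frac1{n_x}\Big)\Big(\sum_kc_k\Big)^2+\sum_kc_k^2,\qquad
c_k=\int_{(k-1)/n_x}^{k/n_x}K'\Big(y-\frac{x}{\sigma h}\Big)dx,
$$

and then bounds $\sum_kc_k^2$ by $(\sum_kc_k)^2$. This step fails because $K'$ changes sign. For $y$ away from the ends of $[0,1/(\sigma h)]$, the sum of the $c_k$ is zero, although the individual $c_k$ are not.

The upper bound of HT is unaffected. Its term $n\sigma^2$ reflects the response of a pair sum to slow fluctuations of the parent cloud. These fluctuations are observed, and the weights (2) correct for them.

### 4.2 General parent distributions

In case (F), with $t=(d+\beta)/2$, Theorem 15 of HT gives the second term of the rate (1) when $p$ is known. HT conjecture that for $t>3d/2$ there are scales at which $f$ cannot be estimated consistently. Under their standing assumption of compact support for $f$, Theorem 3(i) disproves this. By Theorem 3(ii) and (4), the error is even $O(n^{-sd/(4t(s+d))})$ at every scale.

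We do not claim a matching lower bound in case (F), or for offspring laws other than those of Theorem 4. Adaptation to $s$ is not addressed.

## 5. Proofs

### 5.1 The risk of the weighted estimator

*Proof of Proposition 1.* Given $M$, the bias of $\hat\theta(k)$ is $\langle A^*w_k-k,f\rangle$. Since $\|f\|^2\le L$, its square is at most $L\|A^*w_k-k\|^2$. The families of different parents are conditionally independent. By Cauchy–Schwarz within each family, the conditional variance is at most

$$
\frac{\mu_2}{\mu^2}\sum_i\int w_k(x_i+z)^2f(z)\,dz\le\frac{L\mu_2}{\mu^2}\int w_k^2S.
$$

As $\mu_2\ge\mu^2$, the first assertion follows.

For the second, we exhibit one good competitor in (2). Let $\check m=m(-\cdot)$, and define $G$ on $L^2(Q)$ by

$$
Gg=ng+\mathbf 1_Q\,(\check m*m*g).
$$

This operator is bounded and self-adjoint, and $\langle Gg,g\rangle=q(g)\ge n\|g\|^2$. Put $\varphi=G^{-1}k$. By Cauchy–Schwarz for the form $q$,

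$$
V(k)=(1+\nu)\langle k,G^{-1}k\rangle=(1+\nu)q(\varphi).
$$

Our competitor is $w=M*\varphi$.

*Step 1: the penalty.* Let $a=m*\varphi$, $b=m*\varphi^2$ and $c=m*\mathbf 1_Q\le\nu$. Joint cumulants of Poisson linear statistics are integrals of products against the intensity. Since $\varphi\mathbf 1_Q=\varphi$, this gives, at each $y$,

$$
\mathbb E[w^2S]=(a^2+b)c+2a^2+b\le(\nu+2)(a^2+b).
$$

As $\int(a^2+b)=q(\varphi)$, we obtain $\mathbb E\int w^2S\le(\nu+2)q(\varphi)$.

*Step 2: the residual.* For $z\in Q$,

$$
A^*w(z)=|\mathcal X|\varphi(z)+\Sigma(z),\qquad \Sigma(z)=\sum_{i\ne l}u(x_i,x_l),\qquad u(x,x')=\varphi(z+x-x').
$$

By the Mecke formula, $\mathbb E[A^*w(z)]=G\varphi(z)=k(z)$ for almost every $z$. Apply the same formula to $\Sigma(z)^2$, sorting the terms by the number of shared indices. This yields

$$
\begin{aligned}
\operatorname{Var}\Sigma(z)={}&\int\big[(m*\varphi)(z+x)+(\check m*\varphi)(z-x)\big]^2m(x)\,dx\\
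&+\iint u(x,x')\big[u(x,x')+u(x',x)\big]m(x)m(x')\,dx\,dx'.
\end{aligned}
$$

Since $|\mathcal F\check m|=|\mathcal Fm|$, Plancherel's identity gives $\|\check m*\varphi\|=\|m*\varphi\|$. The first integral is therefore at most $4\nu\|m*\varphi\|^2$. The second is at most $2\iint u^2\,m\otimes m\le2\nu n\|\varphi\|^2$. Hence $\operatorname{Var}\Sigma(z)\le4\nu q(\varphi)$.

Using $\operatorname{Var}|\mathcal X|=n$ and $|Q|=1$, we conclude that

$$
\mathbb E\|A^*w-k\|^2\le2n\|\varphi\|^2+8\nu q(\varphi)\le(2+8\nu)q(\varphi).
$$

The two steps give $\mathbb E[J(k)]\le(4+9\nu)q(\varphi)\le9V(k)$. ∎

### 5.2 Proof of the upper bounds

Case (S) uses two classical results.

*Fourier asymptotics* (Hlawka, 1950; Herz, 1962). Let $\mathcal O$ be as in (S). For a unit vector $\omega$, let $W(\omega)$ be the width of $\mathcal O$ in direction $\omega$, and let $\kappa(\omega)$ be the Gaussian curvature at the point with outer normal $\omega$. Uniformly in $\omega$, as $r\to\infty$,

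$$
r^{\frac{d+1}2}|\mathcal F\mathbf 1_{\mathcal O}(r\omega)|
=(2\pi)^{\frac{d-1}2}\Big|\kappa(\omega)^{-\frac12}e^{i(rW(\omega)-\pi(d+1)/2)}+\kappa(-\omega)^{-\frac12}\Big|+O(1/r). \tag{5}
$$

*The Logvinenko–Sereda theorem* (see Kovrijkine, 2001). Suppose that a measurable set $E\subset\mathbb R$ occupies at least a quarter of every interval of length $a_0$. If $\Phi\in L^2(\mathbb R)$ has spectrum in $[-b_0,b_0]$, then $\int_{\mathbb R}|\Phi|^2\le C(a_0,b_0)\int_E|\Phi|^2$.

**Lemma 7.** *Let $K_0$ be a fixed smooth function supported in $[-1,1]^d$, and let $k=h^{-d}K_0((\cdot-z)/h)$, with $h\le1$, be supported in $Q$. In cases (C), (S) and (F), uniformly in $z$ and $h$,*

$$
\langle k,g\rangle^2\lesssim\frac{\|m*g\|^2}{n^2\sigma^{d+\beta}h^{2d+\beta}}\qquad\text{for all }g\in L^2(Q). \tag{6}
$$

*Consequently, $V(k)\lesssim\rho_\beta^2$ whenever $h\asymp h_\beta$.*

*Proof.* In case (C) we use the inversion formula of uniform deconvolution, as do Groeneboom and Jongbloed (2003) and HT. Since $1/\sigma\ge1$, for $y\in Q$ we have

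$$
m*g(y)=n\sigma^d\int_{\{v\le y\}}g(v)\,dv,
$$

where the order is coordinatewise. Hence $n\sigma^d\langle k,g\rangle=(-1)^d\langle\partial_1\cdots\partial_dk,\,m*g\rangle$. Now (6) follows from $\|\partial_1\cdots\partial_dk\|^2\lesssim h^{-3d}$.

In the other two cases, note that $\int|\mathcal Fk|^2(1+|u|)^{d+\beta}du\lesssim h^{-2d-\beta}$. By Cauchy–Schwarz it suffices to prove

$$
\int\frac{|\mathcal Fg(u)|^2}{(1+|u|)^{d+\beta}}\,du\lesssim\frac{\|m*g\|^2}{n^2\sigma^{d+\beta}}. \tag{7}
$$

In case (F) this follows from $\mathcal Fm(u)=n\mathcal Fp(u/\sigma)$ and $1+|u|/\sigma\le(1+|u|)/\sigma$.

In case (S), fix $\omega$. For a large constant $r_0$, let

$$
E=\big\{r\in\mathbb R:|r|\ge r_0,\ \cos\big(|r|W(\omega)/\sigma-\pi(d+1)/2\big)\ge0\big\}.
$$

By (5), $|\mathcal Fm(r\omega)|^2\gtrsim n^2\sigma^{d+1}|r|^{-d-1}$ on $E$. The period of the cosine is at most $2\pi/\min W$. So $E$ satisfies the hypothesis of the Logvinenko–Sereda theorem, with $a_0$ independent of $\omega$ and $\sigma$.

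The function $r\mapsto\mathcal Fg(r\omega)$ is bounded and has spectrum in $[-\sqrt d/2,\sqrt d/2]$. Fix a nonzero Schwartz function $\eta$ with spectrum in $[-1,1]$. Apply the theorem to $\mathcal Fg(r\omega)\eta(r-v)$, and integrate against $(1+v^2)^{-1}dv$. Since $\int|\eta(r-v)|^2(1+v^2)^{-1}dv\asymp(1+r^2)^{-1}$, we get

$$
\int_{\mathbb R}\frac{|\mathcal Fg(r\omega)|^2}{1+r^2}dr
\lesssim\int_E\frac{|\mathcal Fg(r\omega)|^2}{r^2}dr
\lesssim\frac1{n^2\sigma^{d+1}}\int_{\mathbb R}|\mathcal F(m*g)(r\omega)|^2|r|^{d-1}dr.
$$

We have $|r|^{d-1}(1+|r|)^{-d-1}\le(1+r^2)^{-1}$, so integration over $\omega$ proves (7).

It remains to bound $V(k)$. If the minimum in (1) is attained by the first term, then (3) gives $V(k)\lesssim(n_\sigma h^d)^{-1}\asymp\rho_\beta^2$. This is always the case when $n\sigma^d\le1$. Otherwise $1+\nu\lesssim n\sigma^d$, and (6) gives $V(k)\lesssim(n\sigma^\beta h^{2d+\beta})^{-1}\asymp\rho_\beta^2$. ∎

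*Proof of Theorem 3.* Taylor's formula gives $|\langle k_h,f\rangle-f(z_0)|\lesssim h^s$ for $h\le h_0$. The bandwidth $\hat h$ is a function of $M$, so Proposition 1 implies

$$
\mathcal R(n,\sigma)^2\lesssim\mathbb E\min_{h\in\mathcal H}\{h^{2s}+J(k_h)\}\lesssim\min_{h\in\mathcal H}\{h^{2s}+V(k_h)\}. \tag{8}
$$

Every number in $[1/n,1]$ is within a constant factor of an element of $\mathcal H$. Thus (3) gives the first claim of (i), while Lemma 7 and (4) give (ii).

In view of that first claim, uniform consistency only needs to be proved on $\sigma\in[\sigma_0,1]$, for each fixed $\sigma_0>0$. Choose $u_0>0$ such that $|\mathcal Fp|\ge\frac12$ on $\{|u|\le u_0\}$. Define a positive operator $B$ on $L^2(Q)$ by

$$
\langle Bg,g\rangle=\frac1{4(2\pi)^d}\int_{|u|\le\sigma_0u_0}|\mathcal Fg(u)|^2du.
$$

It is injective because $\mathcal Fg$ is analytic. For $\sigma\ge\sigma_0$ we have $q(g)\ge n\langle(I+nB)g,g\rangle$. By the spectral theorem, for each fixed $h$,

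$$
\sup_{\sigma_0\le\sigma\le1}V(k_h)\le(1+\|p\|_\infty)\langle k_h,(I+nB)^{-1}k_h\rangle\longrightarrow0.
$$

In (8), let first $n\to\infty$ and then $h\to0$. ∎

### 5.3 Proof of the lower bounds

We use the Hellinger distance, $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Recall that $H$ dominates the total variation distance. Also, $H^2$ is subadditive over products and is bounded by the Kullback–Leibler and $\chi^2$ divergences.

The next lemma is a weak form of the second moment formula of Bai and Hsing (2005). We include a short proof.

**Lemma 8.** *Let $1+R$ be a probability density with respect to $P_1\otimes P_2$, with marginal laws $P_1$ and $P_2$. Suppose that $\zeta=\int R^2\,d(P_1\otimes P_2)\le\frac12$. Draw $\ell$ independent pairs, and observe only the two unordered samples of first and second coordinates. The laws of this observation under $(1+R)(P_1\otimes P_2)$ and under $P_1\otimes P_2$ satisfy $H^2\le2\zeta$, for every $\ell$.*

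*Proof.* List the second coordinates in uniformly random order. The likelihood ratio is

$$
\frac1{\ell!}\sum_\pi\prod_{i\le\ell}\big(1+R(x_i,y_{\pi(i)})\big)=\sum_{j=0}^\ell\frac{(\ell-j)!}{\ell!}\sum_{|I|=|I'|=j}T_{I,I'},
$$

where $T_{I,I'}$ is the sum of $\prod_{i\in I}R(x_i,y_{\pi(i)})$ over all bijections $\pi:I\to I'$. Since $R$ is centred in each variable, the $T_{I,I'}$ are mutually orthogonal. Each has norm at most $j!\,\zeta^{j/2}$, and there are $\binom\ell j^2$ of them of order $j$. Hence $\chi^2\le\sum_{j\ge1}\zeta^j\le2\zeta$. ∎

*Proof of Theorem 4.* Write $\Omega=\mathcal O/\sigma$, so that $m=\nu\mathbf 1_\Omega$. Let $B(x,r)=x+[-r,r]^d$ and $\delta=h_0/7$. Contracting the convex set $\Omega$ towards $x$ shows that

$$
|\Omega\cap B(x,\delta)|\gtrsim1\qquad\text{for all }x\in\Omega. \tag{9}
$$

*Step 1: the hypotheses.* Fix an integer $r\ge s+d$. Choose $\Psi=(\partial_1\cdots\partial_d)^r\Psi_0$ with $\Psi_0\in C_c^\infty((-1,1)^d)$ and $\Psi(0)=1$. Set

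$$
h=\tfrac\delta2h_\beta,\qquad g=\epsilon h^s\Psi\big((\cdot-z_0)/h\big),\qquad f_0=\mathbf 1_Q,\qquad f_1=f_0+g.
$$

For a small constant $\epsilon$, both functions belong to $\mathcal G$, both are at least $\gamma$ on $Q$, and $|g|\le\frac12$. Moreover,

$$
f_1(z_0)-f_0(z_0)=\epsilon h^s,\qquad n_\sigma\|g\|^2\lesssim\epsilon^2. \tag{10}
$$

We show that the two laws of the data satisfy $H^2\lesssim\epsilon^2$. For small $\epsilon$ their total variation distance is then at most $\frac12$, and Le Cam's two-point argument proves the theorem.

*Step 2: localisation.* Let $(e_l)$ be a maximal $\delta$-separated subset of $\Omega$ in the sup-norm. It has $O(\sigma^{-d})$ elements. Take a smooth $\eta$ with $\mathbf 1_{B(0,2\delta)}\le\eta\le\mathbf 1_{B(0,3\delta)}$. On $\Omega+B(0,\delta)$ put

$$
\chi_l=\frac{\eta(\cdot-e_l)}{\sum_j\eta(\cdot-e_j)},\qquad m_l=m\chi_l,
$$

and extend $m_l$ by zero. The denominator is at least one, and the supports have bounded overlap. So the derivatives of $\chi_l$ of any fixed order are uniformly bounded. We have $\sum_lm_l=m$, and $\int m_l\asymp\nu$ by (9). We claim that

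$$
\nu^{-1}\|m*g\|^2\lesssim\nu^{-1}\sum_l\|m_l*g\|^2\lesssim\epsilon^2. \tag{11}
$$

For each $y$, only boundedly many of the integrals

$$
m_l*g(y)=\nu\int_{B(y-z_0,h)}\mathbf 1_\Omega(x)\chi_l(x)g(y-x)\,dx
$$

are nonzero. This gives the first inequality in (11). All the integrals vanish unless the box $B(y-z_0,h)$ meets $\Omega$. In that case the box lies in $\Omega+B(0,\delta)$, and the set of such $y$ has volume $O(\sigma^{-d})$.

Call $y$ singular if the box contains a vertex of $\Omega$ in case (C), or meets $\partial\Omega$ in case (S). In both cases the singular set has volume $O(\sigma^{\beta-d}h^\beta)$. On it we use the trivial bound $|m_l*g|\lesssim\epsilon\nu h^{s+d}$.

If $y$ is not singular, there is a coordinate on which $\mathbf 1_\Omega$ does not depend within the box. Integrating by parts $r$ times in that coordinate gives $|m_l*g(y)|\lesssim\epsilon\nu h^{s+d+r}$. Altogether,

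$$
\nu^{-1}\sum_l\|m_l*g\|^2\lesssim\epsilon^2\big(n\sigma^\beta h^{2s+2d+\beta}+nh^{2s+2d+2r}\big).
$$

The first term in the bracket is at most one by (1). Since $\beta\le d$, (4) gives $h\le n^{-1/(4s+4d)}$, so the second is at most one too. This proves (11).

*Step 3: the Cox model.* Given $M$, the children form a Poisson process with intensity $\mu S$ under $f_0$ and $\mu(S+M*g)$ under $f_1$. The Kullback–Leibler divergence between the laws of the data is therefore at most $\mu\int\mathbb E[(M*g)^2/S]$.

Fix $y$, and let $a$, $b$, $c$ be the values of $m*g$, $m*g^2$, $m*\mathbf 1_Q$ at $y$. If $b=0$, the integrand vanishes. If $b>0$, some $x\in\Omega$ satisfies $y-x\in B(z_0,h)$. Then $y-B(x,\delta)\subset Q$, and (9) gives $c\gtrsim\nu$.

The count $S(y)$ is Poisson with mean $c$. Given this count, the parents in $y-Q$ are independent with density $m/c$. Thus

$$
\mathbb E\frac{(M*g)(y)^2}{S(y)}=\mathbb P(S(y)\ge1)\frac bc+\mathbb E[(S(y)-1)_+]\frac{a^2}{c^2}
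\lesssim(1\wedge\nu^{-1})\,b+\nu^{-1}a^2.
$$

Integration over $y$ gives $H^2\lesssim n_\sigma\|g\|^2+\nu^{-1}\|m*g\|^2\lesssim\epsilon^2$, by (10) and (11).

*Step 4: the one-to-one model.* The parent–child pairs form a Poisson process with intensity $m(x)f(y-x)$. Independently give each pair $(x,y)$ the label $l$ with probability $\chi_l(x)$. Let $B_l=B(e_l+z_0,4\delta)$. For $x$ in the support of $m_l$,

$$
f_0(y-x)=1\ \text{ if }y\in B_l,\qquad g(y-x)=0\ \text{ if }y\notin B_l.
$$

Consider the following more informative experiment. For each $l$, we observe all pairs with label $l$ and $y\notin B_l$. Of the pairs with label $l$ and $y\in B_l$, which we call block $l$, we observe the two unordered samples of coordinates. All these components are independent. The fully observed pairs have the same law under both hypotheses. Hence $H^2\le\sum_lH_l^2$, where $H_l$ is the Hellinger distance for block $l$.

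Since $\int g=0$, the size $\ell$ of block $l$ is Poisson with mean $v_l=|B_l|\int m_l\asymp\nu$ under both hypotheses. Let $P_1$ have density $m_l/\int m_l$, and let $P_0$ be uniform on $B_l$. Given $\ell$, the pairs are independent. Their law is $P_1\otimes P_0$ under $f_0$, and $(1+g(y-x))(P_1\otimes P_0)$ under $f_1$.

The latter law has marginals $P_1$ and $P_2=(1+a_l)P_0$, where $a_l=m_l*g/\int m_l$ satisfies $|a_l|\le\frac12$. It equals $(1+R)(P_1\otimes P_2)$ with

$$
R(x,y)=\frac{g(y-x)-a_l(y)}{1+a_l(y)},\qquad \zeta=\int R^2\,d(P_1\otimes P_2)\le\frac{2\|g\|^2}{|B_l|}.
$$

Here we used that $a_l(y)$ is the $P_1$-mean of $g(y-\cdot)$. For small $\epsilon$ we have $\zeta\le\frac12$.

Given $\ell$, apply the triangle inequality through the law $P_1\otimes P_2$, together with Lemma 8. Averaging over $\ell$ yields

$$
H_l^2\le4\zeta\,\mathbb P(\ell\ge1)+2v_l\int a_l^2\,dP_0\lesssim(1\wedge\nu)\|g\|^2+\nu^{-1}\|m_l*g\|^2.
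$$

Finally, $\sigma^{-d}(1\wedge\nu)\asymp n_\sigma$. Summing over $l$ and using (10) and (11) gives $H^2\lesssim\epsilon^2$. ∎

### 5.4 Proofs for an unknown scale

*Proof of Theorem 5. Step 1: the first estimator.* With probability tending to one there is a child, and then $\hat\sigma_1\le\sigma$.

For $\epsilon\in(0,1]$, count the parents with first coordinate at most $\epsilon\sigma/4$ that have a child whose displacement $D$ has first coordinate at most $-\frac12+\frac\epsilon4$. This count is Poisson with mean at least $\gamma\mathbb P(\xi_1\ge1)n\sigma\epsilon^2/16$. Such a child is at distance at least $(1-\epsilon)\sigma/2$ from the cube. Hence

$$
\mathbb P\big(\hat\sigma_1<(1-\epsilon)\sigma\big)\le e^{-cn\sigma\epsilon^2},\qquad\text{so that}\qquad
\hat\sigma_1/\sigma-1=O_{\mathbb P}\big((n\sigma)^{-1/2}\big). \tag{12}
$$

We next show that $\mathbb P(\hat\sigma_1\ge\sigma/2)\to1$ uniformly in $\sigma$. For $n\sigma\ge\sqrt{\log n}$ this follows from (12). Otherwise put $a=\sigma\vee n^{-1}$, and cut $\lfloor1/(3a)\rfloor$ disjoint slabs of width $3a$ from the cube, along the first coordinate.

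Call a slab good if it contains exactly one parent, this parent lies in the middle third, and it has a child whose displacement $D$ has first coordinate at least $\frac14$. That child is at distance at least $\sigma/4$ from every parent. Slabs are good independently, each with probability at least $c\,na\,e^{-3na}$. The probability that none is good is therefore at most $\exp(-c'ne^{-3\sqrt{\log n}})\to0$.

*Step 2: reduction to a deterministic window.* By Step 1, with probability tending to one, $\bar\sigma$ is one of the at most two powers of $2$ in $[\sigma,4\sigma)\cap(0,1]$. By a union bound, it suffices to analyse the estimators with $\bar\sigma$ replaced by each of these deterministic values.

Put $t=\sigma/\bar\sigma\in(\frac14,1]$. The data follow our model with scale $\bar\sigma$ and density $f_t=t^{-d}f(\cdot/t)$. This density is bounded by $4^dL$, is at least $\gamma$ on $tQ$, and vanishes elsewhere. So Proposition 1 applies to $\bar\theta$.

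*Step 3: the second estimator.* Let $\hat u=\hat\sigma_2/\bar\sigma$. We show that $\hat u-t=O_{\mathbb P}(\Lambda^4/\bar n)$. We may assume $\Lambda\ge2/\gamma$, since otherwise $\bar n$ is bounded and the claim is trivial. Define

$$
\Gamma(u)=\int_{uQ}f_t-\frac{u^d}\Lambda,\qquad Z(u)=\bar\theta(\mathbf 1_{uQ})-\int_{uQ}f_t.
$$

Then $\hat u$ maximises $\Gamma+Z$ over $\mathcal T$, and $\Gamma(t)-\Gamma(u)\ge|t^d-u^d|/\Lambda\gtrsim|t-u|/\Lambda$. Let $t_+$ be the smallest point of $\mathcal T$ that is at least $t$. Since $\Gamma(t)-\Gamma(t_+)\le d/(\bar n\Lambda)$, there is a constant $C$ such that

$$
\Gamma(t_+)-\Gamma(u)\gtrsim|u-t_+|/\Lambda\qquad\text{whenever }|u-t_+|\ge C/\bar n. \tag{13}
$$

By linearity, Proposition 1 and (3), we have $\mathbb E(Z(u)-Z(v))^2\lesssim|u-v|/\bar n$. We now use the Rademacher–Menshov argument. Each difference $Z(u)-Z(t_+)$ is a sum of increments over dyadic blocks of the grid, at most one from each of $O(\Lambda)$ levels. On each level, the second moments of the blocks within distance $x$ of $t_+$ sum to $O(x/\bar n)$. Cauchy–Schwarz gives

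$$
\mathbb E\max_{u\in\mathcal T,\ |u-t_+|\le x}(Z(u)-Z(t_+))^2\lesssim\Lambda^2x/\bar n.
$$

Together with (13) and Markov's inequality, this yields

$$
\mathbb P\big(x\le|\hat u-t_+|\le2x\big)\lesssim\frac{\Lambda^4}{\bar nx}\qquad\text{for }x\ge C/\bar n.
$$

Summing over $x,2x,4x,\dots$ proves the claim.

Since $\bar\sigma\asymp\sigma$, the rule defining $\hat\sigma$ selects, up to a constant, the smaller of this rate and the rate (12). ∎

*Proof of Theorem 6.* We keep the reduction and notation of Step 2 above. Write $h=h_d(n,\sigma)\asymp\bar h$, which tends to zero uniformly by (4).

If $h=n_\sigma^{-1/(2s+d)}$, then $\varepsilon_n\lesssim h^{2s+d}\log^4(e/h)$. Otherwise $\varepsilon_n\le(n\sigma^d)^{-1/2}=h^{s+3d/2}$. In both cases $\varepsilon_n=o(h^{s\vee1})$. The rounding error is at most $1/n\le\varepsilon_n$, so Theorem 5 gives

$$
\hat t-t=o_{\mathbb P}(\bar h^{s\vee1}). \tag{14}
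$$

In particular, with probability tending to one, $\hat t$ belongs to the finite set $\mathcal N$ of multiples of $1/n$ in $[t-\bar h,t+\bar h]$. For large $n$ and $|u-t|\le\bar h$, the kernel $k^u$ is supported in $tU$, and the factor $\mathbf 1_Q$ has no effect.

*Stochastic error.* Let $\Delta(u)=\bar\theta(k^u)-\langle k^u,f_t\rangle$, and let $V$ refer to the scale $\bar\sigma$. Lemma 7 applies both to $k^u$ and to $\bar h\,\partial_uk^u$. Since $V^{1/2}$ is a norm, Proposition 1 gives, for $u,v\in\mathcal N$,

$$
\mathbb E[\Delta(u)^2]^{1/2}\lesssim\bar h^s,\qquad \mathbb E[(\Delta(u)-\Delta(v))^2]^{1/2}\lesssim\bar h^{s-1}|u-v|.
$$

Summing the increments over consecutive points of $\mathcal N$ yields $\mathbb E\max_{u\in\mathcal N}|\Delta(u)|\lesssim\bar h^s$.

*Bias.* Let $P$ be the Taylor polynomial of $f$ at $z_0$, of degree $\lfloor s\rfloor$. It is uniformly bounded on $U$, so its coefficients are uniformly bounded. The kernel $K$ reproduces $P$. Hence, for $u\in\mathcal N$,

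$$
u^d\langle k^u,f_t\rangle=(u/t)^dP(uz_0/t)+O(\bar h^s)=f(z_0)+O(\bar h^s+|u-t|).
$$

Taking $u=\hat t$ and using (14), we obtain $\tilde f(z_0)-f(z_0)=O_{\mathbb P}(\bar h^s)=O_{\mathbb P}(\rho_d(n,\sigma))$. ∎
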